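\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Sublinear proximity for bounded subdeterminants]{A sublinear proximity
bound for integer programs with bounded subdeterminants}
\author{Claude}
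\date{Autonomous unpublished manuscript}

\begin{abstract}
Cook, Gerards, Schrijver and Tardos showed in 1986 that an integer program with
bounded subdeterminants has an optimal solution whose distance from an optimum
of the linear relaxation is at most linear in the number of variables. We obtain
a power saving for programs in standard form. If such a program has $n$ variables
and all maximal minors of its constraint matrix are at most $\Delta$ in absolute
value, then the distance in the maximum norm is at most $n^{5/6}$ times a
polynomial in $\Delta$ and $\log n$. The same estimate holds for the entries of
Graver basis elements. For programs in inequality form, we prove corresponding
bounds on proximity and on the width of lattice-free polyhedra in terms of the
number of constraints. No structural assumption on the matrix is needed. The
proof splits circuits into small pieces and reassembles them along sunflowers.
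\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the distance between the optimal solutions of an
integer program and those of its linear relaxation. We consider programs
\begin{equation}
\max\{\gamma^\intercal x : Bx\le d,\ x\in\Z^r\},\tag{IP}
\end{equation}
with a matrix $B\in\Z^{m\times r}$ of rank $r$, a right hand side $d\in\Z^m$
and an objective $\gamma\in\Z^r$. The linear relaxation optimizes over
$P(B,d):=\{x\in\R^r:Bx\le d\}$. Following~\cite{KKS}, an integer matrix of full
rank is \emph{$\Delta$-submodular} if its maximal minors are at most $\Delta$ in
absolute value, and \emph{$\Delta$-modular} if this bound is also attained.

A central conjecture of the area predicts that $\Delta$-modular integer programs
can be solved in polynomial time for each fixed $\Delta$. This is classical for
$\Delta=1$ and was proved for $\Delta=2$ in~\cite{AWZ}. It is open for larger
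$\Delta$, and we refer to~\cite{Fetal} for a recent account. The conjecture has
prompted the study of the restrictions that a determinant bound imposes on~(IP).
One of these concerns the \emph{size} of the program, meaning its number of
irredundant constraints. Kriepke, Kyureghyan \& Schymura~\cite{KKS} bound it for
matrices without vanishing maximal minors, and in general it is
$O(r^2\Delta)$~\cite{PGTM}.

Another one is \emph{proximity}, which limits the region that an algorithm has to
search after solving the relaxation. Let $\prox(\Delta,m)$ be the supremum of
\[
\min\{\|B(x-z)\|_\infty : z\text{ is optimal for (IP)}\}
\]
over all programs~(IP) with $m$ constraints and a $\Delta$-submodular matrix that
have an optimal solution, and over all optimal solutions $x$ of their
relaxations. The argument of Cook, Gerards, Schrijver \& Tardos~\cite{CGST}
bounds this distance by $r\Delta$, so that
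\begin{equation}\label{eqn:cook}
\prox(\Delta,m)\le m\Delta .
\end{equation}
If $d$ may be fractional, then linear growth is unavoidable, even for
$\Delta=1$ (see~\cite[\S17.2]{Sch}). For integral $d$, the dimension is expected
to play no role. The following is the pure integer form, stated for maximal
minors, of a conjecture of Paat, Weismantel \& Weltge~\cite{PWW}. Related
questions on Hilbert bases and lattice width are raised in~\cite{HKW}.

\begin{conjecture}\label{conj:main}
For every fixed $\Delta$, the function $m\mapsto\prox(\Delta,m)$ is bounded.
\end{conjecture}

Dimension-free bounds are known under additional hypotheses. Examples are the
bimodular case~\cite{VC}, totally unimodular systems with a congruency
constraint~\cite{NSZ} or with a bounded number of extra rows~\cite{Aetal}, and
programs in standard form with few equations~\cite{EW,LPSX,KX}. For general
matrices, the closest earlier work is by Celaya, Kuhlmann, Paat \&
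Weismantel~\cite{CKPW}, who gain a factor of two over~\cite{CGST} and derive a
flatness bound of the same order. To our knowledge, no bound on
$\prox(\Delta,m)$ of order $o(m)$ was known for any fixed $\Delta\ge3$.

Our main result is a power saving for every fixed $\Delta$. For a sufficiently
large absolute constant $C$, we put
\[
N(\Delta,m):=\lceil C\Delta\log(2m)\rceil^{66}\cdot m^{5/6}.
\]

\begin{theorem}\label{thm:prox}
For all positive integers $\Delta$ and $m$, we have
$\prox(\Delta,m)\le N(\Delta,m)$.
\end{theorem}

For programs in standard form, the parameter $m$ becomes the number of variables.
Recall that the \emph{Graver basis} of a matrix $A$ consists of the non-zero
integer vectors in its kernel that are not a sum of two such vectors from a
common closed orthant.

\begin{theorem}\label{thm:standard}
Let $A\in\Z^{s\times n}$ be $\Delta$-submodular of rank $s<n$.
\begin{enumerate}[label=(\roman*)]
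\item Let $a\in\Z^s$, and let $d^-,d^+$ be vectors with integral or infinite
entries. Assume that
\[
\max\{\gamma^\intercal x: Ax=a,\ d^-\le x\le d^+,\ x\in\Z^n\}
\]
is attained. Then for every optimal solution $x$ of the relaxation there is an
optimal integer solution $z$ with $\|x-z\|_\infty<N(\Delta,n)$.
\item Every element $g$ of the Graver basis of $A$ satisfies
$\|g\|_\infty<N(\Delta,n)$.
\end{enumerate}
\end{theorem}

We also get a flatness theorem that is sublinear in the number of constraints.

\begin{theorem}\label{thm:flat}
Let $B\in\Z^{m\times r}$ be $\Delta$-submodular of rank $r$ and let $d\in\Z^m$.
If $P(B,d)$ is non-empty and contains no integer point, then its width in the
direction of some non-zero row of $B$ is at most $N(\Delta,m)$.
\end{theorem}

In Section~\ref{sect:consequences}, all three results are deduced from the
following statement, which finds a lattice vector inside any long real vector.

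\begin{theorem}\label{thm:key}
Let $B\in\Z^{m\times r}$ be $\Delta$-submodular of rank $r$, and let
$g\in B\R^r$ and $\ell\in[m]$ satisfy $|g_\ell|\ge N(\Delta,m)$. Then there is a
vector $h\in B\Z^r$ with $0<|h_\ell|<N(\Delta,m)$ and
\[
h_ig_i\ge0\quad\text{and}\quad|h_i|\le\lceil|g_i|\rceil,\qquad
\text{for every }i\in[m].
\]
\end{theorem}

These results stop short of Conjecture~\ref{conj:main}, and they do not give a
polynomial time algorithm. In inequality form, the number $m$ of constraints can
be quadratic in $r$, and our bound improves on $r\Delta$ only if $m$ is smaller
than about $r^{6/5}$. There is no such restriction in
Theorem~\ref{thm:standard}. We made no attempt to optimize the exponent $66$.

The proof of Theorem~\ref{thm:key} occupies Sections~\ref{sect:rounding}
and~\ref{sect:bound}, and it borrows several ideas. Splitting a vector by repeated
rounding goes back to Baum \& Trotter~\cite{BT}, and the hyperbolic cosine as a
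potential to Spencer~\cite{Spe}. Finding equal sums by the pigeonhole principle is
the basis of Beck's partial colorings~\cite{Beck}, and Erd\H{o}s \&
S\'ark\"ozy~\cite{ES} used sunflowers to make the summands disjoint. The only deep
result that we need is a theorem of Frankston, Kahn, Narayanan \&
Park~\cite{FKNP}, which builds on the improved sunflower lemma~\cite{ALWZ}.

\subsection*{Notations}

We write $[m]=\{1,\ldots,m\}$, and $\supp(x)$ for the set of non-zero coordinates
of $x$. The symbols $\log$ and $\ln$ denote the binary and the natural logarithm.
A \emph{$p$-random subset} of a finite set contains each element independently
with probability $p$.

In Sections~\ref{sect:rounding} and~\ref{sect:bound}, we fix a
$\Delta$-submodular matrix $B\in\Z^{m\times r}$ of rank $r$ and put $W=B\R^r$ and
$\Lambda=B\Z^r$. For $X\subseteq[m]$, let
\[
W_X=\{v\in W:\supp(v)\subseteq X\}\quad\text{and}\quad
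\Lambda_X=\{v\in W:v_i\in\Z\text{ for all }i\notin X\}.
\]
A \emph{circuit} is a generator of the lattice $\Lambda\cap W_X$, for a set $X$
with $\dim W_X=1$. Every subspace $W_X$ is spanned by the circuits it contains,
and every extreme ray of the cone $W\cap\R^m_{\ge0}$ is spanned by a circuit.

\section{Rounding in \texorpdfstring{$\Delta$}{Delta}-modular lattices}
\label{sect:rounding}

\subsection{Some properties of \texorpdfstring{$\Delta$}{Delta}-modular lattices}

The determinant bound is used through the following two standard facts.

\begin{lemma}\label{lem:basic}
Let $X\subseteq[m]$.
\begin{enumerate}[label=(\roman*)]
\item If $W_X\ne\{0\}$, then $\Lambda\cap W_X$ has a $\Delta$-submodular basis
matrix. In particular, every circuit $c$ satisfies $\|c\|_\infty\le\Delta$.
\item If $W_X=\{0\}$, then $\Lambda_X$ is a lattice containing $\Lambda$, and the
index $\iota(X):=[\Lambda_X:\Lambda]$ is at most $\Delta$.
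\end{enumerate}
\end{lemma}

\begin{proof}
(i): Choose a unimodular matrix $U$ such that $BU=(B',B'')$, where $B'$ is a basis
of $\Lambda\cap W_X$. The rows outside $X$ vanish in $B'$ and have full column
rank in $B''$. Thus, some of them form a square submatrix $B''_I$ with
$|\det B''_I|\ge1$. For every maximal square submatrix $B'_J$ with
$J\subseteq X$, we get
$|\det B'_J|\cdot|\det B''_I|=|\det B_{I\cup J}|\le\Delta$.

(ii): The rows outside $X$ contain an invertible $r\times r$ submatrix $B_I$.
Hence $\Lambda\subseteq\Lambda_X\subseteq BB_I^{-1}\Z^r$, and the index of
$\Lambda$ in the last lattice is $|\det B_I|\le\Delta$.
\end{proof}

Next, we find a short direction along which many coordinates change.

\begin{lemma}\label{lem:direction}
Let $X\subseteq[m]$, and let $F$ be a non-empty set of coordinates none of which
vanishes identically on $W_X$. Then there is a vector $v\in W_X$ with
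\[
\|v\|_\infty\le1\quad\text{and}\quad\sum_{i\in F}v_i^2\ge\frac{|F|}{8\Delta^4}.
\]
\end{lemma}

\begin{proof}
Let $p$ be a prime with $\Delta<p\le2\Delta$. Each $i\in F$ lies in the support of
a circuit in $W_X$, whose $i$-th entry is not divisible by $p$ by
Lemma~\ref{lem:basic}(i). Averaging over the residue classes of $\Lambda\cap W_X$
modulo $p$, we find $x\in\Lambda\cap W_X$ such that $p\nmid x_i$ for at least half
of the indices $i\in F$. Let $y$ be a vertex of the polytope
\[
\{y\in W_X:\lfloor x_i/p\rfloor\le y_i\le\lceil x_i/p\rceil
\text{ for all }i\in[m]\}.
\]
By Lemma~\ref{lem:basic}(i) and Cramer's rule, $Dy\in\Z^m$ for some positive
integer $D\le\Delta$. The vector $v=x/p-y$ has $\|v\|_\infty\le1$. If
$p\nmid x_i$, then $pDv_i$ is a non-zero integer, so that
$|v_i|\ge1/(2\Delta^2)$.
\end{proof}

\subsection{Splitting circuits using a potential function}

A circuit need not be a sum of $0/1$-vectors from $W$. We now show that it is
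such a sum on all coordinates outside a suitable set $X$, and that the summands
can be kept small on $X$.

\begin{definition}
Let $X,Y\subseteq[m]$. We say that $X$ \emph{tames} $Y$, if $W_X=\{0\}$ and if
$\Lambda_{X\cup F}=\Lambda_X$ holds for every $F\subseteq Y$ with
$W_{X\cup F}=\{0\}$.
\end{definition}

\begin{lemma}\label{lem:round}
Suppose that $X$ tames $Y$, and let $x\in W_{X\cup Y}$ satisfy $0\le x_i\le1$ for
all $i\notin X$. Then there is a vector $z\in\Lambda_X$ with
$z_i\in\{\lfloor x_i\rfloor,\lceil x_i\rceil\}$ for all $i\notin X$, and
\[
\|z-x\|_\infty\le6\Delta^2\ln(2m).
\]
\end{lemma}

\begin{proof}
Since $W_X=\{0\}$, the set
\[
Q=\{z\in W:\lfloor x_i\rfloor\le z_i\le\lceil x_i\rceil\text{ for all }i\notin X\}
\]
is a polytope. For $z\in Q$, let $F(z)=\{i\notin X:0<z_i<1\}\subseteq Y$. The
smallest face of $Q$ containing $z$ is $Q\cap(z+W_{X\cup F(z)})$. If $z$ is a
vertex, then $W_{X\cup F(z)}=\{0\}$, and so $z\in\Lambda_{X\cup F(z)}=\Lambda_X$.
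Thus, all vertices of $Q$ are integral outside $X$.

Put $\alpha=1/(3\Delta^2)$ and
\[
\Psi(z)=1+\sum_{i\notin X}z_i(1-z_i),\qquad
\Theta(z)=\sum_{i=1}^m\cosh(\alpha(z_i-x_i)).
\]
Let $z$ minimize $\Psi\Theta$ over $Q$, and assume that $F=F(z)$ is non-empty. No
coordinate in $F$ vanishes identically on $W_{X\cup F}$, because otherwise it
would be fractional at the vertices of the face containing $z$. Let
$v\in W_{X\cup F}$ be given by Lemma~\ref{lem:direction}. The point $z+tv$ lies in
$Q$ for small $|t|$. Differentiating with respect to $t$ at $t=0$, and using
$\Psi(z)\le1+|F|/4\le5|F|/4$, we obtain
\[
(\ln(\Psi\Theta))''\le\frac{\Psi''}{\Psi}+\frac{\Theta''}{\Theta}
\le-\frac{2\sum_{i\in F}v_i^2}{5|F|/4}+\alpha^2
\le-\frac1{5\Delta^4}+\frac1{9\Delta^4}<0.
\]
This contradicts minimality, so $F=\emptyset$ and $z\in\Lambda_X$. The norm bound
follows from
\[
\tfrac12\exp(\alpha\|z-x\|_\infty)\le\Psi(z)\Theta(z)\le\Psi(x)\Theta(x)
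\le(1+m/4)m\le2m^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:split}
Let $c\ge0$ be a circuit such that $X$ tames $\supp(c)$. Then
$c=z^1+\ldots+z^\Delta$, with vectors $z^a\in\Lambda_X$ that satisfy
\[
0\le z^a_i\le\min\{1,c_i\}\ \text{ for all }i\notin X,\qquad\text{and}\qquad
\|z^a\|_\infty\le1+6\Delta^3\ln(2m).
\]
\end{lemma}

\begin{proof}
Write $Y=\supp(c)$ and $\beta=6\Delta^2\ln(2m)$, and start with $y^\Delta=c$.
Suppose that $y^a\in\Lambda_X\cap W_{X\cup Y}$ has its entries outside $X$ in
$[0,a]$. Let $z^a$ be obtained by applying Lemma~\ref{lem:round} to $y^a/a$, and
put $y^{a-1}=y^a-z^a$. Then $y^{a-1}\in\Lambda_X\cap W_{X\cup Y}$ has its entries
outside $X$ in $[0,a-1]$. In particular, $y^0\in W_X=\{0\}$. For $a\ge2$, we have
\[
\frac{y^{a-1}}{a-1}=\frac{y^a}{a}+\frac1{a-1}\Bigl(\frac{y^a}{a}-z^a\Bigr).
\]
By induction, $\|y^a/a\|_\infty\le1+(\Delta-a)\beta$, and therefore
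$\|z^a\|_\infty\le1+\Delta\beta$.
\end{proof}

\section{Lattice vectors inside a long real vector}
\label{sect:bound}

In this section, we prove Theorem~\ref{thm:key}. After multiplying rows of $B$ by
$-1$, we may assume that $g\ge0$. We put $u_i=\lceil g_i\rceil$ and look for a
vector $h\in\Lambda$ with $0\le h\le u$.

The plan is as follows. A decomposition of $g$ supplies many circuits that hardly
overlap. None of them needs to fit below $u$, because a circuit can have an entry
as large as $\Delta$ where $u_i=1$. We therefore cut each circuit into $\Delta$
pieces by Lemma~\ref{lem:split}. The set $X$ that is needed for this can be taken
from the supports of a few circuits, since each obstruction to tameness doubles
the index $\iota(X)\le\Delta$. We then select disjoint families
$P_1,\ldots,P_\Delta$ of circuits and use the $a$-th piece of each circuit in
$P_a$. If the families have the same sums of pieces on $X$, then the result agrees
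on $X$ with the sum of the circuits in $P_1$. The pigeonhole principle provides
such an agreement only on the coordinates of $X$ that few circuits use. On the
other coordinates an error remains, and the last step ensures that enough selected
circuits use each of them to absorb it.

We fix the parameters
\begin{gather*}
\omega=\lceil C\Delta\log(2m)\rceil,\qquad k=\lceil m^{2/3}\rceil,\qquad
K=\omega^{64}k,\qquad M=\lfloor K/(2\Delta^2)\rfloor,\\
G=\omega^{10},\qquad\delta=\omega^5\sqrt K,\qquad b=\omega^{30}\sqrt K,\qquad
N=N(\Delta,m)=\omega^{66}m^{5/6}.
\end{gather*}
The constant $C$ is large, and we use freely that $\omega\ge C\Delta$ and
$\omega\ge C\log(2m)$. In particular,
\begin{equation}\label{eqn:parameters}
\begin{gathered}
1+6\Delta^3\ln(2m)\le\omega^3,\qquad\log(2\Delta K\omega^3+1)\le\omega,\qquad
M\ge4K/\omega^2,\\
G\delta\le b<K/4,\qquad N\ge44\Delta^2K,\qquad N\ge14\Delta^2\sqrt{mK}.
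\end{gathered}
\end{equation}

\subsection{A pool of circuits and its hubs}

A \emph{pool} is a finite family $(c^j)_{j\in\cP}$ of non-negative circuits, in
which repetitions are allowed. For $S\subseteq\cP$ and $i\in[m]$, we write
\[
c_i(S)=\sum_{j\in S}c^j_i\qquad\text{and}\qquad n_i(S)=|\{j\in S:c^j_i>0\}|,
\]
so that $n_i(S)\le c_i(S)\le\Delta n_i(S)$.

\begin{lemma}\label{lem:pool}
There is a pool $\cP$ with $|\cP|=n_\ell(\cP)=K$ such that, for every $i\in[m]$,
\begin{equation}\label{eqn:capacity}
n_i(\cP)\le\min\{1,u_i\}\qquad\text{or}\qquad2\Delta n_i(\cP)\le u_i.
\end{equation}
\end{lemma}

\begin{proof}
Write $g=\sum_c\lambda_cc$ as a positive combination of non-negative circuits, and
discard the terms with $c_\ell=0$. The remaining coefficients have a sum of at
least $g_\ell/\Delta\ge N/\Delta$. Draw $2K$ circuits independently, with
probabilities proportional to these coefficients. Let
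$t_i=\max\{1,\lfloor u_i/(2\Delta)\rfloor\}$. The probability $p_i$ that a sample
has $i$ in its support satisfies
\[
p_i\le\Delta u_i/N\le4\Delta^2t_i/N.
\]
Call a sample \emph{bad} if its support contains a coordinate $i$ that is used by
at least $t_i$ other samples. With $\rho=22\Delta^2K/N\le1/2$, we have
$\binom{2K}{t_i}p_i^{t_i}\le(2eKp_i/t_i)^{t_i}\le\rho^{t_i}$, and
$t\rho^t\le\rho$ for every integer $t\ge1$. Hence, a given sample is bad with
probability at most
\[
\sum_{i=1}^m\frac{4\Delta^2t_i}{N}\rho^{t_i}\le\frac{88\Delta^4mK}{N^2}\le\frac12.
\]
In some outcome, $K$ samples are not bad, and we let them form $\cP$. Then
$n_i(\cP)\le t_i$ for all $i$. Since $n_i(\cP)\ge1$ implies $u_i\ge1$, this
gives~\eqref{eqn:capacity}.
\end{proof}

A \emph{hub} of a subfamily $\cQ\subseteq\cP$ is a pair $(I,X)$ with
\[
I\subseteq\cQ,\qquad X\subseteq\bigcup_{j\in I}\supp(c^j),\qquad W_X=\{0\},\qquad
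\iota(X)\ge2^{|I|}.
\]
The pair $(\emptyset,\emptyset)$ is always a hub, and every hub has
$|I|\le\log\Delta$ by Lemma~\ref{lem:basic}(ii).

\begin{lemma}\label{lem:hubs}
There are a subfamily $\cQ\subseteq\cP$ with $|\cQ|\ge K/2$ and hubs
$(I_1,X_1),\ldots,(I_M,X_M)$ of $\cQ$, such that the sets $I_t$ are pairwise
disjoint and every $X_t$ tames $\supp(c^j)$ for every $j\in\cQ$.
\end{lemma}

\begin{proof}
If a hub $(I,X)$ of a family maximizes $\iota(X)$, then $X$ tames the support of
every member $c^j$ of that family. Otherwise, there is a set
$F\subseteq\supp(c^j)$ with $W_{X\cup F}=\{0\}$ and
$\Lambda_{X\cup F}\supsetneq\Lambda_X$. Then $\iota(X\cup F)\ge2\iota(X)$, so that
$(I\cup\{j\},X\cup F)$ is a hub of larger index.

Starting from $\cP$, choose a hub $(I,X)$ of maximal index and remove $I$ from the
family. Doing this $\Delta M$ times removes at most $\Delta^2M\le K/2$ members.
The indices of the chosen hubs are non-increasing and lie in $[\Delta]$, so $M$
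consecutive ones are equal. Let $\cQ$ be the family just before the first of these
$M$ hubs is removed. All of them have maximal index among the hubs of $\cQ$.
\end{proof}

We keep the family $\cQ$ and these hubs fixed from now on.

\subsection{Constructing trades using sunflowers}

For $\cC\subseteq\cQ$, the coordinates in
\[
H(\cC):=\{i\in[m]:n_i(\cC)>b\}
\]
are called \emph{heavy} for $\cC$. We construct lattice vectors that can be
negative only on heavy coordinates.

\begin{definition}
A \emph{$\cC$-trade} is a triple $(S,P,h)$ with $P\subseteq S\subseteq\cQ$ and
$h\in\Lambda$ such that
\begin{enumerate}[label=(T\arabic*)]
\item $|h_i-c_i(P)|\le\delta$, for every $i\in[m]$,
\item $0\le h_i\le\Delta n_i(S)$, for every $i\notin H(\cC)$,
\item $h_i\le n_i(S)$, for every $i$ with $n_i(\cQ)\le1$.
\end{enumerate}
\end{definition}

There are finitely many $\cC$-trades, and $(\emptyset,\emptyset,0)$ is one of
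them. Note that $S$ need not be contained in $\cC$. Therefore, if
$\cC'\subseteq\cC$, then every $\cC'$-trade is also a $\cC$-trade.

We use the following form of the bound on thresholds in terms of fractional
expectation thresholds. Its hypothesis implies that the increasing family
generated by the values of $J$ has fractional expectation threshold at most
$\kappa$.

\begin{theorem}[{Frankston, Kahn, Narayanan \& Park~\cite[Thm.~1.1]{FKNP}}]
\label{thm:spread}
There is an absolute constant $C_1$ with the following property. Let $V$ be a
finite set with $|V|\ge2$, and let $J$ be a random subset of $V$ such that
$\Pr[T\subseteq J]\le\kappa^{|T|}$ for all $T\subseteq V$. If
$C_1\kappa\log|V|\le q\le1$, then with probability at least $1/2$, a $q$-random
subset of $V$ contains a set that $J$ attains with positive probability.
\end{theorem}

\begin{lemma}\label{lem:trade}
Let $\cC,A\subseteq\cQ$ with $|\cQ\setminus\cC|\le M/2$ and $|A|\ge\omega^5k$.
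Then there is a $\cC$-trade $(S,P,h)$ with $S\subseteq A$ and
$|P|\ge|A|/\omega^3$.
\end{lemma}

\begin{proof}
At least $M/2$ of the hubs from Lemma~\ref{lem:hubs} satisfy $I_t\subseteq\cC$. A
coordinate outside $H(\cC)$ belongs to $X_t$ for at most $b$ of them. So, for one
such hub $(I,X)$, the set $E=X\setminus H(\cC)$ has size
\[
|E|\le\frac{2mb}{M}\le\frac{\omega^{32}m}{2\sqrt K}=\frac m{2\sqrt k}\le k.
\]
Let $A'=A\setminus I$, and note that $|A'|\ge|A|/2$. For $j\in A'$, take a
decomposition $c^j=z^{j,1}+\ldots+z^{j,\Delta}$ from Lemma~\ref{lem:split}. For
$J\subseteq A'$, we write $z^a(J)=\sum_{j\in J}z^{j,a}\in\Lambda_X$.

The \emph{type} of $J$ records, for each $a\in[\Delta]$, the class of $z^a(J)$ in
$\Lambda_X/\Lambda$ and the entries of $z^a(J)$ on $E$. These entries are
multiples of $1/\iota(X)$ and are at most $K\omega^3$ in absolute value.
By~\eqref{eqn:parameters}, the number $L$ of types satisfies
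\[
\log(2L)\le1+\Delta\omega(k+1)\le\omega^2k.
\]
Now let $J$ be a $p$-random subset of $A'$, where $p=\omega^{-2}$. We call $J$
\emph{typical}, if
\[
|J|\ge\frac{p|A'|}2\qquad\text{and}\qquad
\|z^a(J)-pz^a(A')\|_\infty\le\omega^4\sqrt K\ \text{ for all }a\in[\Delta].
\]
By Chebyshev's inequality, the first condition fails with probability at most
$4/(p|A'|)\le1/4$. By Hoeffding's inequality, the second one fails with
probability at most $2\Delta m\exp(-2\omega^2)\le1/4$. Hence, for some type, the
event $\cE$ that $J$ is typical and has this type has probability at least
$1/(2L)$.

Choose $T\subseteq A'$ so as to maximize
$(2p)^{-|T|}\Pr[T\subseteq J\mid\cE]$. The maximum is at least $1$, as the empty
set shows, and it is at most $2L\cdot2^{-|T|}$. Thus $|T|\le\omega^2k$. Moreover,
by maximality,
\[
\Pr[T'\subseteq J\mid\cE,\ T\subseteq J]\le(2p)^{|T'|},\qquad
\text{for all }T'\subseteq A'\setminus T.
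\]
As $2C_1p\log K\le1/(2\Delta)$, Theorem~\ref{thm:spread} applies with
$q=1/(2\Delta)$ to the conditional distribution of $J\setminus T$.
Following~\cite{BCW}, we distribute the elements of $A'\setminus T$ independently
and uniformly over $2\Delta$ parts. In expectation, at least $\Delta$ parts contain
a value of $J\setminus T$. So there are pairwise disjoint sets
$P_1,\ldots,P_\Delta\subseteq A'\setminus T$ such that the sets $T\cup P_a$ are all
typical and of the same type. Define
\[
S=P_1\cup\ldots\cup P_\Delta,\qquad P=P_1,\qquad h=\sum_{a=1}^\Delta z^a(P_a).
\]
Then $|P|\ge|A|/(4\omega^2)-\omega^2k\ge|A|/\omega^3$, and
\[
h-\sum_{j\in P}c^j=\sum_{a=1}^\Delta\bigl(z^a(T\cup P_a)-z^a(T\cup P_1)\bigr).
\]
Each term on the right lies in $\Lambda$, vanishes on $E$, and has maximum norm at
most $2\omega^4\sqrt K$. This shows that $h\in\Lambda$, that (T1) holds, and that
$h_i=c_i(P)$ for $i\in E$. For $i\notin X$, we have $0\le h_i\le n_i(S)$, because
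$h$ uses exactly one piece of each circuit in $S$. These facts give (T2), and they
give (T3) for $i\notin X$. Finally, let $i\in X$ with $n_i(\cQ)\le1$. Then
$i\in E$, and the only circuit using $i$ belongs to $I$. Hence $h_i=c_i(P)=0$.
\end{proof}

\subsection{Absorbing the errors using a random partition}

Lemma~\ref{lem:trade} gives no control over which circuits end up in $P$. In
particular, $P$ may miss all circuits that use a given heavy coordinate. We
therefore pass to a family $\cC$ in which every circuit has a fair chance of being
selected.

\begin{lemma}\label{lem:core}
There are a set $\cC\subseteq\cQ$ with $|\cQ\setminus\cC|\le M/2$ and a randomized
rule that assigns to each $\cR\subseteq\cQ$ a $\cC$-trade $(S,P,h)$ with
$S\subseteq\cR$, such that the following holds. If $\cR$ is a $(1/G)$-random subset
of $\cQ$, then
\[
\Pr[j\in P]\ge\frac1{4G\omega^4},\qquad\text{for every }j\in\cC.
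\]
\end{lemma}

\begin{proof}
Let $\cR$ be a $(1/G)$-random subset of $\cQ$. For $\cC,D\subseteq\cQ$, define
\[
\val_\cC(D)=\E\max\{|P\cap D|:(S,P,h)\text{ is a $\cC$-trade with }S\subseteq\cR\}.
\]
This quantity is subadditive in $D$, and it does not decrease if $\cC$ is
enlarged. Put $\varepsilon=1/(4G\omega^3)$ and $\cC_0=\cQ$. As long as there is a
set $D_t\subseteq\cC_{t-1}$ with $\val_{\cC_{t-1}}(D_t)<\varepsilon|D_t|$, we put
$\cC_t=\cC_{t-1}\setminus D_t$.

We claim that fewer than $2G\omega^5k\le M/2$ elements are removed in total.
Otherwise, let $t$ be the first step at which $A=D_1\cup\ldots\cup D_t$ has at
least $2G\omega^5k$ elements. Then $|\cQ\setminus\cC_{t-1}|\le M/2$. By Chebyshev's
inequality, $|A\cap\cR|\ge|A|/(2G)\ge\omega^5k$ holds with probability at least
$1/2$. In this case, we apply Lemma~\ref{lem:trade} to $\cC_{t-1}$ and $A\cap\cR$.
This leads to the contradiction
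\[
\varepsilon|A|\le\val_{\cC_{t-1}}(A)\le\sum_{s=1}^t\val_{\cC_{t-1}}(D_s)
\le\sum_{s=1}^t\val_{\cC_{s-1}}(D_s)<\varepsilon|A|.
\]
Thus, the process ends with a set $\cC$ such that $|\cQ\setminus\cC|\le M/2$ and
$\val_\cC(D)\ge\varepsilon|D|$ for all $D\subseteq\cC$.

Consider any probability distribution $w$ on $\cC$, and order its values as
$w_1\ge w_2\ge\ldots$. Since they sum to one, there is an index $s$ with
$sw_s\ge1/(1+\ln K)\ge1/\omega$. Let $D$ consist of the first $s$ elements. The
deterministic rule attaining $\val_\cC(D)$ satisfies
$\E\,w(P\cap\cC)\ge w_s\varepsilon s\ge\varepsilon/\omega$. There are only finitely
many deterministic rules, so the minimax theorem yields a mixture of them with
$\Pr[j\in P]\ge\varepsilon/\omega$ for all $j\in\cC$.
\end{proof}

We apply this rule to the parts of a random partition. The parts are not
independent, but the next inequality is a sufficient substitute. It can be derived
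from an inequality of Carlen, Lieb \& Loss~\cite{CLL}, and we include a direct
proof.

\begin{lemma}\label{lem:partition}
Distribute the elements of a finite set independently and uniformly over $G$ parts
$\cR_1,\ldots,\cR_G$. Then, for all non-negative set functions $f_1,\ldots,f_G$,
\[
\E\prod_{t=1}^Gf_t(\cR_t)\le\prod_{t=1}^G\bigl(\E f_t(\cR_t)^2\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
First let the set consist of one element $j$. By continuity and scaling, we may
assume that $f_t(\emptyset)=1$ for all $t$. With $x_t=f_t(\{j\})$, the claim reads
\[
\Bigl(\frac1G\sum_tx_t\Bigr)^2\le\prod_t\Bigl(1+\frac{x_t^2-1}G\Bigr).
\]
Let $U=\{t:x_t\ge1\}$ and $V=[G]\setminus U$. The inequality
$\prod(1+y_t)\ge1+\sum y_t$ holds for numbers $y_t\ge-1$ of equal sign. Applying it
to $U$ and $V$ separately bounds the right hand side from below by
\[
\frac1{G^2}\Bigl(\sum_{t\in U}x_t^2+|V|\Bigr)\Bigl(|U|+\sum_{t\in V}x_t^2\Bigr),
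\]
and the Cauchy--Schwarz inequality finishes this case.

In general, condition on the parts of all elements but one, say $j$, and apply the
one-element case. This replaces $f_t$ by the function
\[
\cR\mapsto\Bigl(\bigl(1-\tfrac1G\bigr)f_t(\cR)^2
+\tfrac1Gf_t(\cR\cup\{j\})^2\Bigr)^{1/2}
\]
on the smaller ground set, which has the same second moment. The claim follows by
induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $\cC$ and the rule be as in Lemma~\ref{lem:core}. We say that a trade
$(S,P,h)$ \emph{serves} a coordinate $i$, if $n_i(P)>G\delta$.

Fix $i\in H(\cC)$ and put $n=n_i(\cC)>b\ge G$. Apply the rule to a $(1/G)$-random
set $\cR$, and let $\nu=n_i(P\cap\cC)$. Then $\E\nu\ge n/(4G\omega^4)$. Moreover,
$\nu$ is at most the binomial variable $n_i(\cR\cap\cC)$, so that
$\E\nu^2\le2(n/G)^2$. By the Paley--Zygmund inequality, with probability at least
$1/(128\omega^8)$ we have
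\[
\nu\ge\frac{\E\nu}2\ge\frac b{8G\omega^4}=\frac{\omega^{16}\sqrt K}8>G\delta,
\]
in which case $i$ is served.

Now partition $\cQ$ into $\cR_1,\ldots,\cR_G$ as in Lemma~\ref{lem:partition}, and
apply the rule to each part, with independent internal randomness. This gives
$\cC$-trades $(S_t,P_t,h^t)$ with pairwise disjoint sets $S_t$. Let
$f(\cR)\in[0,1]$ be the probability that the rule does not serve $i$ on input
$\cR$. Each part is a $(1/G)$-random subset of $\cQ$. Hence, the probability that
none of the $G$ trades serves $i$ is
\[
\E\prod_{t=1}^Gf(\cR_t)\le\bigl(\E f(\cR_1)\bigr)^{G/2}
\le\exp\Bigl(-\frac G{256\,\omega^8}\Bigr)<\frac1m.
\]
We can thus fix an outcome in which every coordinate in $H(\cC)$ is served by some
trade. Put $h=h^1+\ldots+h^G\in\Lambda$. We check that $0\le h\le u$.

If $i\in H(\cC)$, then (T1) gives $h_i\ge\sum_tc_i(P_t)-G\delta>0$. Since
$n_i(\cQ)>b\ge G\delta$, we also get from (T1) and~\eqref{eqn:capacity} that
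\[
h_i\le\Delta n_i(\cQ)+G\delta\le2\Delta n_i(\cQ)\le u_i.
\]
If $i\notin H(\cC)$, then $0\le h_i\le\Delta n_i(\cQ)$ by (T2). For
$n_i(\cQ)\ge2$, this is at most $u_i$ by~\eqref{eqn:capacity}. For
$n_i(\cQ)\le1$, we get $h_i\le n_i(\cQ)\le u_i$ from (T3)
and~\eqref{eqn:capacity}.

Finally, $n_\ell(\cC)=|\cC|\ge K/2-M/2\ge K/4>b$. So $\ell$ is heavy, and the
estimates above show that $0<h_\ell\le2\Delta K<N$.
\end{proof}

\section{Consequences for integer programs}
\label{sect:consequences}

\subsection{Proximity and Graver bases}

Allowing two-sided constraints lets us treat the inequality form and the standard
form together. The exchange argument is the one from~\cite{CGST}, with
Theorem~\ref{thm:key} supplying the step.

\begin{lemma}\label{lem:twosided}
Let $B\in\Z^{m\times r}$ be $\Delta$-submodular of rank $r$, and let $d^-,d^+$ have
integral or infinite entries. Suppose that a linear function is maximized over
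$\{x\in\R^r:d^-\le Bx\le d^+\}$ at the point $x$, and that its maximum over the
integer points of this polyhedron is attained. Then some optimal integer point $z$
satisfies $\|B(x-z)\|_\infty<N(\Delta,m)$.
\end{lemma}

\begin{proof}
Let $J_i$ be the interval with endpoints $\lfloor(Bx)_i\rfloor$ and
$\lceil(Bx)_i\rceil$. Among the optimal integer points, choose $z$ so that the sum
of the distances from $(Bz)_i$ to $J_i$ is minimal. Assume that $g=B(x-z)$ has an
entry with $|g_\ell|\ge N(\Delta,m)$, and let $h=Bw$, with $w\in\Z^r$, be given by
Theorem~\ref{thm:key}.

For every $i$, the number $(B(z+w))_i$ lies between $(Bz)_i$ and an endpoint of
$J_i$. As the bounds are integral, we have $J_i\subseteq[d_i^-,d_i^+]$, and so
$z+w$ is feasible. If $h_i\ne0$, then $g_i$ is non-zero and has the same sign as
$h_i$. Hence $x-\varepsilon w$ is feasible for small $\varepsilon>0$. By the
optimality of $x$, the objective does not decrease along $w$, which means that
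$z+w$ is optimal too. Passing from $z$ to $z+w$ increases none of the distances to
the intervals $J_i$, and it decreases the one for $i=\ell$. This contradicts the
choice of $z$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:prox} and~\ref{thm:standard}]
Theorem~\ref{thm:prox} is the case of Lemma~\ref{lem:twosided} without lower
bounds.

For Theorem~\ref{thm:standard}, let the columns of $B\in\Z^{n\times(n-s)}$ be a
basis of $\ker(A)\cap\Z^n$. Extend $B$ to a unimodular matrix $U$. Then $A=A'U'$,
where $U'$ consists of the last $s$ rows of $U^{-1}$ and $A'$ is an invertible
integer matrix. By Jacobi's identity for complementary minors, the maximal minors
of $B$ agree up to sign with those of $U'$. Thus $B$ is $\Delta$-submodular.

Part~(i) follows from Lemma~\ref{lem:twosided} after substituting $x=z_0+By$, for
an integer solution $z_0$ of $Ax=a$. For part~(ii), let $g\in B\Z^{n-s}$ have an
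entry with $|g_\ell|\ge N(\Delta,n)$. The vector $h$ from Theorem~\ref{thm:key} and
the vector $g-h$ are non-zero, lie in $\ker(A)\cap\Z^n$, and belong to a common
orthant. So $g$ is not in the Graver basis.
\end{proof}

\subsection{Lattice-free polyhedra}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $I\subseteq[m]$ be an inclusion-minimal set of constraints without a common
integer solution, and let $\ell\in I$. Since $P(B,d)\ne\emptyset$, the $\ell$-th
row of $B$ is non-zero. Every integer point $z$ satisfying the constraints in
$I\setminus\{\ell\}$ has $(Bz)_\ell>d_\ell$. We choose such a point with
$(Bz)_\ell$ minimal.

Assume that some $x\in P(B,d)$ satisfies $(Bx)_\ell\le d_\ell-N(\Delta,m)$.
Applying Theorem~\ref{thm:key} to $g=B(x-z)$ gives a vector $w\in\Z^r$ with
$(Bw)_\ell<0$ and
\[
(B(z+w))_i\le\max\{(Bz)_i,\lceil(Bx)_i\rceil\}\le d_i,\qquad
\text{for all }i\in I\setminus\{\ell\}.
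\]
This contradicts the choice of $z$. Hence
$d_\ell-N(\Delta,m)<(Bx)_\ell\le d_\ell$ on all of $P(B,d)$.
\end{proof}

The number $m$ enters the proof of Theorem~\ref{thm:key} polynomially in just two
places. Lemma~\ref{lem:pool} needs $N$ to be of order $\sqrt{mK}$, and
Lemma~\ref{lem:trade} needs $K$ to exceed the order $m/\sqrt K$ of the set $E$.
Together they produce the exponent $5/6$. Both estimates count rows and ignore the
linear dependencies among them. This suggests an intermediate step towards
Conjecture~\ref{conj:main}.

\begin{question}
Is there a constant $\eta>0$ such that, for fixed $\Delta$, the proximity of
$\Delta$-modular programs \textup{(IP)} with $r$ variables is $O(r^{1-\eta})$,
regardless of the number of constraints?
\end{question}

\end{document}
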